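# Optimal field-free alignment of molecules rotating about the intermediate inertia axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the intermediate inertia axis $b$ of a rigid asymmetric top can be aligned in the absence of fields, and how to prepare the best states. For angular momenta up to $J$ and generic rotational constants, the largest permanent alignment is $\langle\cos^2\theta\rangle=1-2/[L+o(1)]$. Here $L=\ln(16J\sqrt{1-\kappa^2})+\gamma_E+\pi/2$, $\kappa$ is Ray's asymmetry parameter and $\gamma_E$ is Euler's constant. An exact commutator identity gives an explicit bound at every finite $J$. Wavepackets containing one eigenstate per $J$, as proposed earlier, obey this logarithmic limit at every instant. We construct wavepackets that align all three axes transiently with errors of order $1/J$, and whose permanent alignment is still optimal to leading order. We prove that a sequence of optical-centrifuge segments prepares these states with a yield that tends to one in the weak-field limit. For $J=14$–$20$ the projected alignment cosines exceed 0.94 and 0.85, compared with the values 0.8 and 0.78 reported for D₂S.

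## I. Introduction

Diffraction and photoelectron experiments give molecular-frame information most directly when the molecular axes are fixed in the laboratory, preferably after the aligning field has gone. Shaped pulses can align asymmetric tops in three dimensions for a short time [1]. An optical centrifuge also orients the angular momentum, so that one molecular axis stays aligned after the pulse [2]. Pulse shaping can select either of the two stable rotation axes, $a$ or $c$ [3,4].

Rotation about the intermediate axis $b$ is classically unstable. Zak [5] nevertheless identified eigenstates of D₂S that rotate mainly about $b$, and computed a centrifuge pulse that populates one of them, at $J=14$, with a yield of about 35%. Superposing one such state for each $J$ between 14 and 20 gave projected alignment cosines of about 0.8 along the laser beam and 0.78 across it. The corresponding values for the stable axes were 0.94 and 0.87–0.88. Whether this gap can be closed was left open.

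The localization of eigenstates at an unstable equilibrium is known from semiclassical analysis. It was established by Colin de Verdière and Parisse [6] and studied for the rigid body by Toth [7]. Ribeiro and Paul [8] obtained quantization rules and the $1/\ln J$ scaling of matrix elements for spin Hamiltonians. Ma *et al.* [9] showed that the flipping of the $b$ axis persists in the quantum rotor. The logarithmic scale is therefore expected. To our knowledge, the optimum over all states has not been determined, and no bound of this kind is available at the moderate $J$ of molecular experiments.

Here we obtain both, and show how to get around the limit when only transient alignment is needed. Section III shows that the centrifuge can prepare any superposition of the relevant states. Section IV gives the finite-$J$ bound and the sharp asymptotic law. Section V constructs wavepackets whose peak misalignment is of order $1/J$ instead of $1/\ln J$. Proofs are in the appendices. All results are analytical and concern the rigid rotor.

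## II. Rotational states and measures of alignment

We set $\hbar=1$ and take $A>B>C$. The Hamiltonian is

$$
H=B\mathbf J^2+h,\qquad h=\alpha J_a^2-\gamma J_c^2,\qquad \alpha=A-B,\quad\gamma=B-C. \tag{1}
$$

We write $N=J(J+1)$ and $\kappa=(\gamma-\alpha)/(\gamma+\alpha)$. The classical instability rate of $b$-rotation is $\lambda=2\sqrt{\alpha\gamma N}$. An eigenvalue $e$ of $h$ lies at the reduced distance $\varepsilon=|e|/\lambda$ from the classical separatrix.

Rotations by $\pi$ about the principal axes divide each multiplet into four symmetry species. Within a species, $h$ is tridiagonal in the Wang basis quantized along $b$, with nonzero off-diagonal elements. Its levels are therefore nondegenerate and analytic in $\kappa$ on $[-1,1]$. For even $J$ the totally symmetric species has $J/2+1$ levels, which we label $n=0,\dots,J/2$ in ascending order. States with laboratory projection $M=J$ are called *stretched*.

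We measure the departure from pure $b$-rotation by

$$
\delta=\langle J_a^2+J_c^2\rangle/N. \tag{2}
$$

Let $\theta_{bZ}$ be the angle between $b$ and the propagation direction $Z$, and define $\theta_{aX}$ and $\theta_{cY}$ similarly. For any state of definite $J\ge1$ and $M$, the Wigner–Eckart theorem gives

$$
\langle\cos^2\theta_{bZ}\rangle=\frac13+\frac23\,\frac{3M^2-N}{4N-3}\,(2-3\delta). \tag{3}
$$

If $\delta>2/3$, this is at most $3/5$. If $\delta\le2/3$, it is largest at $M=J$. For every stretched state,

$$
\langle\sin^2\theta_{bZ}\rangle=\frac{2+2J\delta}{2J+3}. \tag{4}
$$

## III. Populating stretched states with an optical centrifuge

A nonresonant field of amplitude $E_0$, polarized along $\mathbf e=(\cos\varphi,\sin\varphi,0)$, adds the potential $-\mathcal I\,\mathbf e\cdot\mathsf P\mathbf e$, where $\mathcal I=E_0^2/4$. We assume that the polarizability tensor $\mathsf P$ is diagonal in the inertial frame, as in D₂S, and is not isotropic. A *segment* is a time interval in which $\mathcal I$ and $\dot\varphi$ are constant. Its duration, angular velocity and starting angle can be chosen freely.

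Fix an even $J_{\max}$. Let $\mathcal S$ be the span of the totally symmetric stretched states with even $J\le J_{\max}$. It contains the ground state.

**Result 1.** *Fix $\mathsf P$ and $A-C$. Exclude finitely many values of $\kappa$ and, for each remaining $\kappa$, finitely many values of $B$. Then every state in $\mathcal S$ can be prepared from the ground state with probability $1-O(\mathcal I^2)$. At most $J_{\max}(J_{\max}+6)/8$ segments are needed, each of duration $O(1/\mathcal I)$.*

The sequence is built backwards from the target, following Law and Eberly [10]. Control through connected, distinguishable transitions is a standard idea [11], and dipole control of asymmetric tops has been analyzed in Ref. [12]. What must be shown here is that the centrifuge transitions are connected and free of systematic coincidences. This is done in Appendix A.

Result 1 gives control of the amplitudes and phases of all totally symmetric levels *within* each multiplet. Section V relies on this freedom.

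## IV. Limits on the alignment of b-rotation states

Let $\Lambda_J=\sum_{j=1}^J1/(2j-1)$.

**Result 2.** *For every $A>B>C$ and every $J\ge1$, each eigenstate with angular momentum $J$ satisfies*

$$
\delta\ \ge\ \delta_J^*\equiv\left[1+\frac{\Lambda_J+2/3}{1-|\kappa|}\right]^{-1}. \tag{5}
$$

The proof, in Appendix B, uses an operator whose commutator with $h$ is exactly proportional to $J_b$.

Define the *permanent alignment* of a pure or mixed state as the infinite-time average of $\langle\cos^2\theta_{bZ}\rangle$. Let $\mathcal A(J_{\max})$ be its maximum over all states with $J\le J_{\max}$. We assume that levels of different $J$ do not coincide. At fixed $\alpha$ and $\gamma$, this excludes countably many values of $B$.

The operator $\cos^2\theta_{bZ}$ conserves $M$ and the symmetry species. The permanent alignment is therefore a weighted mean of the eigenstate values (3). For superpositions of stretched states this holds without the assumption, because different $J$ then have different $M$.

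Since $\delta_J^*<2/3$ decreases with $J$, Eqs. (3)–(5) give

$$
\mathcal A(J)\le\max\left\{\frac35,\ 1-\frac{2+2J\delta_J^*}{2J+3}\right\}. \tag{6}
$$

The D₂S constants of Ref. [5], $(A,B,C)=(164.57,135.38,73.24)$ GHz, give $\kappa=0.361$ and $\delta^*_{20}=0.169$. Hence

$$
\mathcal A(20)<0.80. \tag{7}
$$

For large $J$ the optimum can be found sharply.

**Result 3.** *For fixed $|\kappa|<1$ and $J\to\infty$,*

$$
\mathcal A(J)=1-\frac{2}{L(J)+O(\ln^{-2}J)},\qquad
L(J)=\ln\!\big(16J\sqrt{1-\kappa^2}\big)+\gamma_E+\frac\pi2. \tag{8}
$$

*To this accuracy the optimum is attained by a totally symmetric stretched eigenstate of even angular momentum, to which Result 1 applies.*

Appendix C derives this from a formula for the individual eigenstates with bounded $\varepsilon$:

$$
\frac2\delta=\ln\!\big(2J\sqrt{1-\kappa^2}\big)-\operatorname{Re}\psi\!\left(s+\frac{i\varepsilon}2\right)+O(J^{-1/3}\ln J). \tag{9}
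$$

Here $\psi$ is the digamma function, and $s$ is $1/4$ or $3/4$ according to the species. The leading misalignment, $2/\ln J$, is the same for all asymmetric tops.

As a check, take $\kappa=0$ and even $J$. Then $h$ has a zero eigenvalue, whose eigenvector follows from a two-term recurrence in the $b$-quantized basis.

| $J$ | exact $2/\delta$ | upper bound from (5) | $L(J)$ |
|---|---|---|---|
| 2 | 6 | 6 | 5.61 |
| 4 | 13/2 | 6.69 | 6.31 |
| 6 | 294/43 ≈ 6.84 | 7.09 | 6.71 |

The bound is attained at $J=2$. At large $J$ it gives $2/\delta\le\ln J+5.30$, close to the sharp value $\ln J+4.92$. It becomes weak for nearly symmetric tops.

The convergence in Eq. (8) is very slow. For D₂S the asymptotic formula reaches 0.9 only at $J$ of order $10^6$. Faster spinning therefore does little for the permanent alignment.

## V. Coherences within multiplets and 3D alignment

Consider a wavepacket with one stretched eigenstate for each $J$, as in Ref. [5]. Its components have different $M$, so $\langle\cos^2\theta_{bZ}\rangle$ is constant in time. The limits (6)–(8) then hold at every instant, whatever the amplitudes and phases. Exceeding them with stretched states requires coherence between levels of the same $J$.

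Use Euler angles with body axes $(x,y,z)$ along $(a,c,b)$ and the normalized invariant measure. Define

$$
\zeta=e^{i(\phi+\chi)}\cos^2\tfrac\theta2,\qquad
\xi=e^{i(\phi-\chi)}\sin^2\tfrac\theta2,\qquad
\Phi_J=\sqrt{J+\tfrac12}\,(\zeta^J+\xi^J). \tag{10}
$$

For even $J\ge2$, $\Phi_J$ is the totally symmetric stretched state with $J_b^2=J^2$.

Reference [5] uses such functions as approximations to eigenstates. They have $\delta=1/(J+1)$, so by Eq. (5) they greatly overestimate the alignment of any eigenstate at large $J$. They can, however, be prepared as nonstationary superpositions by Result 1.

We combine $\nu$ of them into a cogwheel-type packet [13] with sine weights:

$$
\Psi=\sum_Jc_J\Phi_J,\qquad
c_{J_{\max}-2(i-1)}=\sqrt{\frac2{\nu+1}}\,\sin\frac{\pi i}{\nu+1},\qquad i=1,\dots,\nu. \tag{11}
$$

At $t=0$ its alignment cosines are exactly (Appendix D)

$$
\langle\sin^2\theta_{bZ}\rangle=\sum_Jc_J^2\,\frac{4J+2}{(J+1)(2J+3)}, \tag{12}
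$$

$$
\langle\cos^2\theta_{aX}\rangle=\langle\cos^2\theta_{cY}\rangle
=\frac{1+\langle\cos^2\theta_{bZ}\rangle}4+\frac12\sum_Jc_Jc_{J+2}\sqrt{\frac{2J+1}{2J+5}}. \tag{13}
$$

Preparing $e^{iHt_0}\Psi\in\mathcal S$ places this peak at any chosen delay $t_0$ after the field is switched off.

**Result 4.** *For $\nu=\lfloor J_{\max}^{2/3}\rfloor$ and $J_{\max}\to\infty$, the state $\Psi$ has*

$$
\langle\sin^2\theta_{bZ}\rangle=\frac2{J_{\max}}+O(J_{\max}^{-4/3}),\qquad
\langle\sin^2\theta_{aX}\rangle=\langle\sin^2\theta_{cY}\rangle=\frac1{J_{\max}}+O(J_{\max}^{-4/3}). \tag{14}
$$

*To leading order, no superposition of stretched states with $J\le J_{\max}$ has a smaller $b$-axis error or a smaller sum of the three errors. The permanent alignment of $\Psi$ is*

$$
1-\frac{2}{\ln J_{\max}}+O(\ln^{-2}J_{\max}), \tag{15}
$$

*which agrees with the optimum (8) to leading order.*

For $J=14,16,18,20$, Eqs. (12) and (13) give

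$$
\langle\cos^2\theta_{bZ}\rangle=0.894,\qquad\langle\cos^2\theta_{aX}\rangle=\langle\cos^2\theta_{cY}\rangle=0.855.
$$

By Eq. (7), no rigid D₂S packet with one stretched eigenstate per $J\le20$ can reach the first value. Reference [5] reports cosines of axes projected onto a detector plane. In these measures (Appendix D) the comparison is as follows.

| peak value, $J=14$–$20$ | Ref. [5], variational model | Eq. (11), rigid rotor |
|---|---|---|
| $b$ along $Z$, projected on $ZX$ | ≈ 0.8 | > 0.94 |
| $a$ along $X$, projected on $XY$ | ≈ 0.78 | > 0.85 |

At the peak, the intermediate axis is thus aligned as well as the stable axes are in Ref. [5].

The instability limits the duration of the peak. For each component $\Phi_J$, Appendix B gives

$$
N\delta(t)\le J+\frac{J+\frac12}{1-\kappa^2}\big(e^{2\lambda|t|}-1\big). \tag{16}
$$

For $0<p<1$, the $b$-axis error therefore remains $O(J^{-p})$ while $|t|\le(1-p)\ln J/(2\lambda)$. For D₂S at $J=20$, $1/\lambda$ is about 90 fs.

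In summary, permanent alignment of the intermediate axis obeys a sharp logarithmic limit. Coherence within multiplets removes this limit for transient 3D alignment, at no leading-order cost in permanent alignment. A segmented centrifuge can prepare both kinds of state.

The analysis neglects centrifugal distortion, which matters for light molecules at high $J$. The preparation assumes a ground-state sample and weak fields, and we have not minimized its duration. Designing a short pulse for a particular molecule remains a numerical task, for which Eq. (11) supplies the target.

## Appendix A: Proof of Result 1

**Distinct transition frequencies.** Put $J=2j$. At $\kappa=-1$, the totally symmetric level $n$ has energy $CN+4(A-C)n^2$. At $\kappa=1$ it has energy $AN-4(A-C)(j-n)^2$.

Suppose that two transitions $(J,n_1)\to(J+2,n_2)$ and $(J,n_1')\to(J+2,n_2')$ have equal frequencies for all $\kappa$. The two limits give

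$$
n_2^2-n_2'^2=n_1^2-n_1'^2,\qquad (j+1)(n_2-n_2')=j(n_1-n_1').
$$

Thus $j+1$ divides $n_1-n_1'$. Since $|n_1-n_1'|\le j$, the transitions are identical. By analyticity on $[-1,1]$, different transitions between these two multiplets coincide at only finitely many $\kappa$.

**Nonzero couplings.** We need each state of $\mathcal S$ in multiplet $J+2$ to couple to some state in multiplet $J$. By analyticity, it suffices to show this at one value of $\kappa$ for each state.

Let $J\ge2$. If $\mathsf P_{bb}\ne\mathsf P_{cc}$, then at $\kappa=-1$ the transitions $\Delta K_a=\pm2$ have nonzero Clebsch–Gordan coefficients, and they reach every upper level. Otherwise $\mathsf P_{aa}\neq\mathsf P_{bb}$, and the same argument applies at $\kappa=1$.

For $J=0$, the coupling is proportional to the overlap of a $J=2$ eigenvector with the traceless part of $\mathsf P$. The latter is a fixed nonzero vector in a two-dimensional space. Each eigenvector has different directions at $\kappa=\pm1$, so its overlap cannot vanish at both ends.

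**Isolating a transition.** Choose a coupled pair in multiplets $J$ and $J+2$, and let $2\Omega_0$ be its frequency. Set $\dot\varphi=\Omega_0+\mathcal I\Delta$. In the rotating frame the Hamiltonian is $H_0+\mathcal IV$, where

$$
H_0=H-\Omega_0J_Z,\qquad V=-\mathsf P_{XX}-\Delta J_Z .
$$

The operator $V$ couples a state of $\mathcal S$ with angular momentum $J_1$ to totally symmetric states with $|J_2-J_1|\le2$ and $M=J_1+2l$, where $l=0,\pm1$. At fixed $\alpha$ and $\gamma$, the resonance condition is linear in $B$. Except at finitely many $B$, it requires

$$
J_2(J_2+1)-J_1(J_1+1)=l(4J+6).
$$

There are three cases.

- For $l=0$ we get $J_2=J_1$. Nondegeneracy leaves only the diagonal element.
- For $l=1$ we must have $J_2=J_1+2$, and hence $J_1=J$.
- For $l=-1$, either $J_2=J_1-2$ and $J_1=J+2$, or $J_2=J_1-1$ and $J_1=2J+3$. The second option is impossible because $J_1$ is even.

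Since the frequencies between $J$ and $J+2$ are distinct, the resonant part $\bar V$ of $V$ preserves $\mathcal S$ and is diagonal there except on the chosen pair. We choose $\Delta$ to equalize the two diagonal elements of this pair. This compensates the Stark shift.

Let $E^0_i$ denote the eigenvalues of $H_0$. For basis states $i\in\mathcal S$, put $X_{fi}=V_{fi}/(E_i^0-E_f^0)$ on nonresonant elements and zero otherwise. There are finitely many such elements, and on $\mathcal S$

$$
(H_0+\mathcal IV)(1+\mathcal IX)=(1+\mathcal IX)(H_0+\mathcal I\bar V)+O(\mathcal I^2).
$$

By Duhamel's formula, replacing $V$ by $\bar V$ for a time $\tau=O(1/\mathcal I)$ changes the state by $O(\mathcal I)$ in norm.

**The sequence.** Let $\varphi_1$ be the final polarization angle of a segment. The inverse of its approximate propagator is $e^{i\tau\mathcal I\bar V}e^{i\varphi_1J_Z}$, followed by a diagonal unitary. On the chosen pair this is a resonant Rabi rotation, with angle set by $\tau$ and azimuth set by $\varphi_1$. It can therefore move all the population of the pair into the lower state. All other populations are unchanged.

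Starting from the target, empty the states of the highest multiplet one at a time, then those of the next, and so on. After at most $\dim\mathcal S-1=J_{\max}(J_{\max}+6)/8$ steps only the ground state remains. Applying the segments in the opposite order prepares the target, up to a phase, with norm error $O(\mathcal I)$. The probability of failure is $O(\mathcal I^2)$. ∎

## Appendix B: Proof of Result 2 and Eq. (16)

**An adapted basis.** Reversing the signs of the body-fixed components gives ordinary spin commutation relations and leaves quadratic operators unchanged. In this appendix we use the axes

$$
J_z=\frac{\sqrt\alpha J_a+\sqrt\gamma J_c}{\sqrt{\alpha+\gamma}},\qquad
J_x=\frac{\sqrt\gamma J_a-\sqrt\alpha J_c}{\sqrt{\alpha+\gamma}},\qquad J_y=\pm J_b .
$$

Put

$$
q=\frac{\alpha-\gamma}{2\sqrt{\alpha\gamma}},\qquad W=J_x+qJ_z,\qquad Y=-iJ_y,\qquad D=J_a^2+J_c^2 .
$$

Then $1+q^2=(1-\kappa^2)^{-1}$, and direct calculation gives

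$$
\hat h\equiv\frac h{\sqrt{\alpha\gamma}}=\{J_z,W\}=2J_zW+Y,\qquad
[\hat h,Y]=2(1+q^2)J_z^2-2W^2, \tag{B1}
$$

$$
(1+q^2)J_z^2+W^2=\frac{\alpha+\gamma}{2\gamma}J_a^2+\frac{\alpha+\gamma}{2\alpha}J_c^2=D+q\hat h. \tag{B2}
$$

In the eigenbasis of $J_z$, let $b_m=\sqrt{N-m(m+1)}$. The matrices $\hat h$ and $Y$ are real and tridiagonal, with $\hat h_{m,m+1}=(m+\frac12)b_m$ and $Y_{m,m+1}=b_m/2$.

Define a diagonal operator $F$ by $F_m=2\Lambda_{|m|}$, with $F_0=0$. For all integers $m$ we have $F_{m+1}-F_m=1/(m+\frac12)$. Therefore

$$
[\hat h,F]=2Y. \tag{B3}
$$

**A virial identity.** Let $v$ be a real normalized eigenvector, $\hat hv=\eta v$, and put $\omega=Wv$. It suffices to treat real vectors, since $\hat h$ and $D$ are real symmetric matrices. From $\langle[\hat h,Y]\rangle=0$ and Eq. (B2),

$$
G\equiv\|\omega\|^2=(1+q^2)\langle J_z^2\rangle=\frac{\langle D\rangle+q\eta}2\le\frac{\langle D\rangle}{2(1-|\kappa|)}. \tag{B4}
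$$

From $\langle[\hat h,YF]\rangle=0$ and Eqs. (B1) and (B3),

$$
\langle J_b^2\rangle=(1+q^2)\langle J_z^2F\rangle-\omega\cdot WFv. \tag{B5}
$$

Write $d_m=1/(m^2-\frac14)$. The matrix elements above give

$$
([W,F]v)_m=d_m\big[m(Yv)_m-\tfrac12(J_xv)_m\big].
$$

Substitute $(Yv)_m=\eta v_m-2m\omega_m$ and $(J_xv)_m=\omega_m-qmv_m$. Equation (B5) becomes

$$
\langle J_b^2\rangle=(1+q^2)\sum_mm^2F_mv_m^2+\sum_m\left[\frac{8m^2+2}{4m^2-1}-F_m\right]\omega_m^2-\Big(\eta+\frac q2\Big)\mathcal Z, \tag{B6}
$$

where $\mathcal Z=\sum_mmd_m\omega_mv_m$. The bracket equals $-2$ at $m=0$ and $4/3$ at $|m|=1$, and it is negative for $|m|\ge2$. Hence

$$
\langle J_b^2\rangle\le\big(F_J+\tfrac43\big)G-\big(\eta+\tfrac q2\big)\mathcal Z. \tag{B7}
$$

**The last term.** Put $\rho_m=b_mv_mv_{m+1}$. The eigenvalue equation implies

$$
(m+\tfrac12)\rho_m+(m-\tfrac12)\rho_{m-1}=(\eta-2qm^2)v_m^2 .
$$

Suppose that an even sequence $f_m$ satisfies, with $x=m+\frac12$,

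$$
f_m+f_{m+1}=\frac{md_m+(m+1)d_{m+1}}{2m+1}=\frac1{2x^2}+\frac1{2(x^2-1)}. \tag{B8}
$$

Since $(J_xv)_mv_m=(\rho_m+\rho_{m-1})/2$, regrouping the sum gives

$$
\mathcal Z=\sum_m\big[\eta f_m+qm^2(d_m-2f_m)\big]v_m^2. \tag{B9}
$$

To construct $f_m$, define for $m\ge1$

$$
t_m=\frac1{2x^2(x^2-1)},\qquad s_m=\sum_{j\ge0}(-1)^jt_{m+j},\qquad f_m=\frac{d_m}2-s_m ,
$$

and set $f_0=\frac43-f_1>0$. Then Eq. (B8) holds. The $t_m$ decrease, so

$$
0<s_m\le t_m=\frac{d_m}{2(m+\frac12)(m+\frac32)}\le\frac{d_m}{2(m^2+1)} .
$$

It follows that $f_m>0$ and $0\le m^2(d_m-2f_m)\le2f_m$ for all $m$. By Eq. (B9), $\mathcal Z$ is a positive multiple of $\eta+\vartheta q$ for some $\vartheta\in[0,2]$.

If $\eta$ does not lie between $0$ and $-2q$, then $(\eta+q/2)\mathcal Z\ge0$. Equations (B4) and (B7) give

$$
\langle J_b^2\rangle\le\frac{F_J+4/3}{2(1-|\kappa|)}\langle D\rangle. \tag{B10}
$$

If $\eta$ does lie in that interval, then $G\le\langle D\rangle/2$ and $|\eta+q/2|\le3|q|/2$. The Cauchy–Schwarz inequality gives $|\mathcal Z|\le\frac43G/\sqrt{1+q^2}$. Since $|q|/\sqrt{1+q^2}=|\kappa|$,

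$$
\langle J_b^2\rangle\le\big(F_J+\tfrac43+2|\kappa|\big)\langle D\rangle/2 .
$$

This again implies Eq. (B10), because $F_J\ge2$. Substituting $\langle J_b^2\rangle=N-\langle D\rangle$ proves Eq. (5). ∎

**Growth of the misalignment.** We have $[\hat h,J_z^2]=4J_zYJ_z+Y$ and $\|Y\|=J$. Thus, in any state,

$$
\left|\frac d{dt}\big\langle J_z^2+\tfrac14\big\rangle\right|\le2\lambda\big\langle J_z^2+\tfrac14\big\rangle .
$$

By symmetry, the same holds with $J_z$ replaced by the spin component $W/\sqrt{1+q^2}$. In $\Phi_J$, both squared components have expectation $J/2$, and $\langle D\rangle=J$. Gronwall's inequality, Eq. (B2) and conservation of $\langle\hat h\rangle$ give Eq. (16). ∎

## Appendix C: Proof of Result 3

**Reduction to Lamé's equation.** Exchanging $a$ with $c$ and $\alpha$ with $\gamma$ reverses the sign of $h$. It preserves $\delta$, $\varepsilon$ and $|\kappa|$. We may therefore assume $e\le0$. We choose units with $\gamma=1$ and write $\alpha=k$.

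We use the classical separation of the asymmetric top [14], in the following form. For each level $e$, the equation

$$
w\,\partial_x(w\,\partial_xy)+(Nk\sin^2x-e)\,y=0,\qquad w=\sqrt{1+k\sin^2x}, \tag{C1}
$$

has a Lamé polynomial solution $y=\sin^ix\,\cos^jx\;w^l\,p(\sin^2x)$. The exponents $i,j,l\in\{0,1\}$ are fixed by $J$ and the species, and $p$ has degree $(J-i-j-l)/2$. The totally symmetric species of even $J$ has $i=j=l=0$.

Thus $e$ is a simple eigenvalue of a regular Sturm–Liouville problem on $[0,\pi/2]$, with a Neumann or Dirichlet condition at each end. We set $s=1/4$ if $y$ is even at $x=0$, and $s=3/4$ if it is odd.

Introduce

$$
u=\int_0^x\frac{dx}{w}\in[0,U],\qquad S(u)=\sin x,\qquad \mu=\sqrt{Nk},\qquad \sigma^2=\frac{2\varepsilon}\mu .
$$

Then $y''+Qy=0$ with $Q=\mu^2(S^2+\sigma^2)$, where primes denote $d/du$.

The Hellmann–Feynman theorem gives $\langle J_c^2\rangle=-\partial e/\partial\gamma$. To evaluate this derivative, restore $w^2=\gamma+k\sin^2x$ and differentiate the Rayleigh quotient of Eq. (C1). The result is

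$$
\langle J_c^2\rangle=\frac{I}{\int_0^Uy^2du},\qquad I=\int_0^U\frac{y'^2+Qy^2}{2w^2}\,du .
$$

Since $k\langle J_a^2\rangle=e+\langle J_c^2\rangle$ and $e=-\mu^2\sigma^2$, we obtain the exact relation

$$
\delta=\frac{4(1+k)I}{\mu T}-\sigma^2,\qquad T=4\mu\int_0^Uy^2du. \tag{C2}
$$

Below, constants may depend on $k$. When $\varepsilon$ is restricted to a bounded interval, they may also depend on that interval.

**Estimates away from the barrier top.** Assume $\sigma\le1$. Put

$$
g=Q^{-1/2},\qquad R=y^2/g+gy'^2,\qquad r=\sqrt{u^2+\sigma^2}.
$$

The function $S=u+O(u^3)$ is smooth and comparable to $u$ on $[0,U]$. Hence $g$, $g'$ and $g''$ are of order $1/(\mu r)$, $1/(\mu r^2)$ and $1/(\mu r^3)$, respectively. We have $|yy'|\le R/2$, and the differential equation gives

$$
(R-g'yy')'=-g''yy',\qquad y^2=\tfrac12gR-\tfrac12g^2(yy')'.
$$

Normalize $R(U)=1$. Wherever $\mu r^2$ exceeds a sufficiently large constant, integration of the first identity gives

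$$
R=1+O\big(1/(\mu r^2)\big). \tag{C3}
$$

If $u_1$ lies in this region, integrating the second identity by parts gives

$$
4\mu\int_{u_1}^Uy^2du=2\int_{u_1}^U\frac{du}{\sqrt{S^2+\sigma^2}}+O\!\left(\frac1{\mu\,r(u_1)^2}\right). \tag{C4}
$$

We also need two elementary integrals:

$$
\int_0^U\frac{S\,du}{w^2}=\frac1{1+k},\qquad
\int_{u_1}^U\frac{du}S=\operatorname{arsinh}\frac{\cot x(u_1)}{\sqrt{1+k}}=\ln\frac2{u_1\sqrt{1+k}}+O(u_1^2). \tag{C5}
$$

**Large $\varepsilon$.** If $\varepsilon$ exceeds a sufficiently large constant, we may take $u_1=0$. Using $I=\int R\,du/(2gw^2)$, Eqs. (C3)–(C5) give

$$
T=\ln\sigma^{-2}+O(1),\qquad I=\frac{\mu\,[1+O(\sigma)]}{2(1+k)} .
$$

By Eq. (C2), there is a constant $\sigma_1>0$ such that

$$
2/\delta=\ln(J/\varepsilon)+O(1)\qquad\text{for }\sigma\le\sigma_1, \tag{C6}
$$

uniformly in $\varepsilon$. For all $\sigma>\sigma_1$ we have directly $\delta\ge|e|/N\ge k\sigma_1^2$.

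**Bounded $\varepsilon$.** Take $u_1=\mu^{-1/3}$ and $z=\sqrt\mu\,u$. On $0\le z\le z_1=\mu^{1/6}$ the equation is

$$
y_{zz}+\big[z^2+2\varepsilon+O(z^4/\mu)\big]y=0 .
$$

As in Refs. [6,8], we compare it with Weber's equation, obtained by dropping the last term. The Weber solution of the required parity is proportional to

$$
z^{2s-1/2}e^{-iz^2/2}\,{}_1F_1(s+i\varepsilon/2;\,2s;\,iz^2).
$$

By the large-argument expansion of ${}_1F_1$ [15], it can be normalized so that

$$
\mathcal Y=z^{-1/2}\big[\cos\Theta+O(z^{-2})\big],\qquad
\Theta=\frac{z^2}2+\varepsilon\ln z-\arg\Gamma\Big(s+\frac{i\varepsilon}2\Big)-\frac{\pi s}2 .
$$

This expansion holds in a complex sector of $z$, locally uniformly in complex $\varepsilon$, so it can be differentiated. Weber's equation implies

$$
\partial_z(\mathcal Y_z\mathcal Y_\varepsilon-\mathcal Y\mathcal Y_{z\varepsilon})=2\mathcal Y^2 ,
$$

and the expression in parentheses vanishes at $z=0$ by parity. Hence

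$$
4\int_0^{z_1}\mathcal Y^2dz=2\ln z_1-\operatorname{Re}\psi(s+i\varepsilon/2)+O(z_1^{-2}\ln z_1). \tag{C7}
$$

Both fundamental Weber solutions are $O((1+z)^{-1/2})$, and their derivatives are $O((1+z)^{1/2})$. By variation of constants and Gronwall's inequality, the neglected term changes their coefficients by a relative amount

$$
O\Big(\mu^{-1}\int_0^{z_1}z^3dz\Big)=O(\mu^{-1/3}).
$$

Matching to Eq. (C3) at $u_1$ then gives, up to sign,

$$
y=\mu^{-1/4}\big[\mathcal Y+O\big(\mu^{-1/3}(1+z)^{-1/2}\big)\big].
$$

Dropping $\sigma$ in Eq. (C4) costs $O(\sigma^2/u_1^2)=O(\mu^{-1/3})$. Adding the inner and outer integrals, the dependence on $u_1$ cancels:

$$
T=\ln\frac{4\mu}{1+k}-\operatorname{Re}\psi(s+i\varepsilon/2)+O(\mu^{-1/3}\ln\mu). \tag{C8}
$$

The inner interval contributes $O(\mu^{1/3})$ to $I$. Therefore $I=\mu[1+O(\mu^{-1/2})]/[2(1+k)]$. Finally, $4\mu/(1+k)=2\sqrt{N(1-\kappa^2)}$. Equation (C2) now gives Eq. (9).

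**Upper bound.** The partial-fraction series of $\psi$ shows that $\operatorname{Re}\psi(s+i\varepsilon/2)$ increases with $|\varepsilon|$. Also,

$$
\psi(\tfrac14)=-\gamma_E-\tfrac\pi2-3\ln2,\qquad\psi(\tfrac34)=\psi(\tfrac14)+\pi .
$$

Choose a fixed $\varepsilon_0$ so large that Eq. (C6) gives $2/\delta<L(J)$ for $\varepsilon>\varepsilon_0$. For $\varepsilon\le\varepsilon_0$ use Eq. (9). Every eigenstate of large $J$ then satisfies

$$
2/\delta\le L(J)+O(J^{-1/3}\ln J).
$$

Result 2 covers the finitely many remaining $J$. By Eqs. (3) and (4), each eigenstate has $\langle\sin^2\theta_{bZ}\rangle\ge\min(\delta,2/5)$. This proves the upper bound in Eq. (8).

**Attainment.** Let $J$ be even. The $J/2+1$ totally symmetric Lamé polynomials each have at most $J/2$ zeros in $(0,\pi/2)$. By Sturm's oscillation theorem, their eigenvalues are exactly the $J/2+1$ largest eigenvalues of the Neumann problem. The smallest of them is at most $kJ/2-J^2$, as the trial state with $J_c^2=J^2$ shows. For large $J$, every Neumann eigenvalue with bounded $\varepsilon$ is therefore a rotor level.

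The derivation of Eq. (C8) did not use the boundary condition at $U$. It thus applies to the even solution at every bounded $\varepsilon\ge0$. Define a continuous angle $\beta(\varepsilon)$ by $\tan\beta=-y'(U)/[\mu y(U)]$. The Wronskian identity gives

$$
\frac{d\beta}{d\varepsilon}=\frac{2\mu^2\int_0^Uy^2du}{\mu^2y(U)^2+y'(U)^2}=\frac T2\,\big[1+O(1/\mu)\big].
$$

Hence $\beta$ reaches a multiple of $\pi$ at some $\varepsilon=O(1/\ln J)$, and this value is a Neumann eigenvalue.

Since $\operatorname{Re}\psi(\frac14+\frac{i\varepsilon}2)=\psi(\frac14)+O(\varepsilon^2)$, the corresponding level has $2/\delta=L(J)+O(\ln^{-2}J)$. Take the largest allowed even $J$ and $M=J$. Equation (4) then gives $\langle\sin^2\theta_{bZ}\rangle=\delta+O(1/J)$, which completes the proof. ∎

## Appendix D: Alignment cosines and proof of Result 4

**Peak values.** Equation (12) follows from Eq. (4) with $\delta=1/(J+1)$. The other two direction cosines are

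$$
\cos\theta_{aX}=\operatorname{Re}(\zeta-\xi),\qquad\cos\theta_{cY}=\operatorname{Re}(\zeta+\xi).
$$

Their squares are

$$
\frac{1+\cos^2\theta}4+\frac12\operatorname{Re}(\zeta^2+\xi^2)\mp2\operatorname{Re}\zeta\operatorname{Re}\xi .
$$

Let $K$ be the projection of the angular momentum on $b$. The last term changes one of $M$ and $K$ by two and leaves the other fixed. Its expectation vanishes, because every component of $\Psi$ has $|K|=M\ge2$. Next, $\int|\zeta|^{2n}=\int|\xi|^{2n}=1/(2n+1)$ gives

$$
\langle\Phi_{J+2}|\zeta^2+\xi^2|\Phi_J\rangle=\sqrt{\frac{2J+1}{2J+5}} .
$$

This proves Eq. (13).

The weights (11) satisfy $\sum_Jc_Jc_{J+2}=\cos[\pi/(\nu+1)]$. For $\nu=\lfloor J_{\max}^{2/3}\rfloor$ this is $1-O(J_{\max}^{-4/3})$. Every populated $J$ also has $1/J=1/J_{\max}+O(J_{\max}^{-4/3})$. Equation (14) follows.

**Optimality.** Every state of angular momentum $J\ge1$ has $\delta\ge1/(J+1)$. By Eq. (4), any superposition of stretched states therefore has

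$$
\langle\sin^2\theta_{bZ}\rangle\ge\frac{4J_{\max}+2}{(J_{\max}+1)(2J_{\max}+3)} .
$$

In addition, at every orientation,

$$
\sin^2\theta_{aX}+\sin^2\theta_{cY}\ge\cos^2\theta_{aZ}+\cos^2\theta_{cZ}=\sin^2\theta_{bZ}.
$$

Equation (14) saturates both bounds to leading order.

**Permanent alignment.** With ladder operators about $b$,

$$
h=\tfrac12(\alpha-\gamma)(N-J_b^2)+\tfrac14(\alpha+\gamma)(J_+^2+J_-^2).
$$

Hence $\|h\Phi_J\|=O(J)$, and the mean of $\varepsilon^2$ in $\Phi_J$ is bounded uniformly in $J$. By Chebyshev's inequality, levels with $\varepsilon>\ln J$ have total weight $O(\ln^{-2}J)$. For the other levels, Eqs. (9) and (C6) give

$$
\delta=\frac2{\ln J}+O\!\left(\frac{1+\varepsilon}{\ln^2J}\right).
$$

Averaging over the levels and over $J$, and using Eq. (4), proves Eq. (15). ∎

**Projected cosines.** Projecting a molecular axis onto a plane that contains the reference direction cannot decrease its squared cosine. This gives the entry 0.85 in Section V.

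For the $b$ axis, integration over $\chi$ removes all cross terms in $|\Psi|^2$ and leaves $\phi$ uniformly distributed. The projected squared cosine is $\cos^2\theta/(\cos^2\theta+\sin^2\theta\cos^2\phi)$, and its average over $\phi$ is $|\cos\theta|$. For $J=14$–$20$,

$$
\langle|\cos\theta|\rangle\ge\sum_Jc_J^2\frac J{J+1}>0.94 .
$$
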